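\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Diagonal dominance and the frame set of $B_2$]{Diagonal dominance and the frame set of the second-order B-spline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atindehou, Frederick, Kouagou and Okoudjou proved that the Gabor frame set of the second-order B-spline contains an infinite family of regions, by an induction and a case analysis of determinants. We give a one-page proof of their theorem. It rests on the observation that the pre-Gramian has a tridiagonal, diagonally dominant submatrix. The same proof covers the larger region $a<2$, $ab<1$, $b<4/(2+a)$, and so determines the frame set for $b\leq 3/2$. A separate argument recovers their compactly supported dual windows.
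\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Let $g\in L^2(\R)$ and $a,b>0$. The Gabor system
\[
\cG(g,a,b)=\{M_{\ell b}T_{ka}g=e^{2\pi i\ell b\,\cdot}g(\cdot-ka):\ell,k\in\Z\}
\]
is a \emph{frame} for $L^2(\R)$ if, for some $A,B>0$,
\[
A\|f\|_2^2\leq\sum_{\ell,k\in\Z}|\ip{f}{M_{\ell b}T_{ka}g}|^2\leq B\|f\|_2^2\qquad(f\in L^2(\R)).
\]
It is a \emph{Bessel system} if the upper estimate holds. A \emph{dual window} is a function $h$ such that $\cG(h,a,b)$ is a Bessel system and $f=\sum_{\ell,k}\ip{f}{M_{\ell b}T_{ka}h}M_{\ell b}T_{ka}g$ for every $f\in L^2(\R)$. Background can be found in \cite{Chr}.

The pairs $(a,b)$ for which $\cG(g,a,b)$ is a frame form the \emph{frame set} $\cF(g)$, which is known for few windows. It equals $\{ab<1\}$ for every continuous, integrable, totally positive function \cite{GS,DGLST}, and it has an intricate description for the indicator of an interval \cite{DS}. It is not known for the second-order B-spline
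\[
B_2(x)=\max\{1-|x|,0\}.
\]
Subsets of $\cF(B_2)$ were found in \cite{AKO,CKK1,CKK2,KS,LN}, and points outside it in \cite{LN,Lem}, among other places. Our subject is the following result of Atindehou, Frederick, Kouagou and Okoudjou \cite[Theorem 1]{AFKO}.

\begin{thm}\label{thm:main}
Define subsets of $\R^2_+$ by
\begin{align*}
\Gamma_3&=\Big\{(a,b):a\in\big(0,\tfrac29\big]\cup\big(\tfrac27,\tfrac12\big),\ \tfrac{4}{2+3a}<b\leq\tfrac{2}{1+a}\Big\},\\
\Lambda_3&=\Big\{(a,b):a\in\big[\tfrac12,\tfrac45\big],\ \tfrac{4}{2+3a}<b\leq\tfrac{6}{2+5a},\ b>1\Big\},
\end{align*}
and, for $m\geq4$,
\[
\Lambda_m=\Big\{(a,b):a\in\big[\tfrac{m-3}{m-2},\tfrac{2(m-1)}{2m-1}\big],\
\tfrac{2(m-1)}{2+(2m-3)a}<b\leq\min\big(\tfrac{2m}{2+(2m-1)a},\tfrac{2}{1+a}\big),\ b>1\Big\}.
\]
Let $\Lambda=\bigcup_{m\geq3}\Lambda_m$. Then $\Gamma_3\cup\Lambda\subset\cF(B_2)$.
\end{thm}

The proof in \cite{AFKO} obtains a dual window from a linear system of size $2m-1$. The determinant is shown to be positive by induction on $m$, with many cases in $a$, $b$ and the space variable, and $\Gamma_3$ needs its own computations.

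Ghosh and Selvan \cite{GhS} later found a large frame region from a Bernstein inequality, whose constant they evaluate with the Budan--Fourier theorem and Sturm's algorithm. Their region fills the gap $\frac29<a\leq\frac27$ in $\Gamma_3$. It does not contain $\Lambda$, because their upper bound on $a$ tends to $\pi/\sqrt{12}<1$ as $b\to1$, while $\Lambda$ accumulates at $(1,1)$. More recently, the frame property on the hyperbolas $ab=1/q$, $q=2,3,\dots$, was settled using the Zak transform \cite{HL,SF}.

We prove Theorem~\ref{thm:main} by showing that $\cF(B_2)$ contains the larger set
\[
\Omega=\Big\{(a,b)\in\R^2_+:\ a<2,\quad ab<1,\quad b<\frac{4}{2+a}\Big\}.
\]
The method is as follows. The frame inequalities reduce to bounds for the pre-Gramian $[B_2(x+j/b-ka)]_{k,j\in\Z}$. For each column we keep one row in which that column is largest, and we discard all other rows. On $\Omega$ the remaining matrix is tridiagonal and strictly diagonally dominant, so a Neumann series inverts it. No determinant, induction or subdivision of the region is needed.

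The general tools here are not new. The pre-Gramian comes from the work of Janssen \cite{Jan} and of Ron and Shen \cite{RS}. Selecting one row for each column is the strategy used for totally positive windows in \cite{GS,Gro,DGLST}, where invertibility of the submatrix is the hard step. Our contribution is the observation that for $B_2$ this step follows from the elementary inequality of Lemma~\ref{lem:hat}.

Section~\ref{sec2} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec3} is a supplement and is not needed for that proof. It recovers the further assertion of \cite[Theorems 2 and 3]{AFKO} that there is a unique dual window with a prescribed support.

\medskip
{\bf Notation.} From now on $g=B_2$, $\beta=1/b$ and $t_+=\max\{t,0\}$. The norm of $\ell^2(\Z)$ and the corresponding operator norm are both written $\|\cdot\|$.

\section{$\cF(B_2)$ contains $\Omega$}\label{sec2}

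The three inequalities defining $\Omega$ say exactly that
\[
\eta:=\min\Big\{1-\frac a2,\ \beta-a,\ 2\beta-1-\frac a2\Big\}>0.
\]

\begin{thm}\label{thm:omega}
If $(a,b)\in\Omega$, then $\cG(B_2,a,b)$ is a frame for $L^2(\R)$ with lower bound $\eta^6/(4b)$.
\end{thm}

The first lemma supplies the diagonal dominance.

\begin{lemma}\label{lem:hat}
Let $(a,b)\in\Omega$ and $|s|\leq a/2$. Then $g(s+n\beta)=0$ for all integers $|n|\geq2$, and
\[
g(s)-g(s-\beta)-g(s+\beta)\geq\eta.
\]
\end{lemma}

\begin{proof}
The first claim holds because $2\beta-a/2>1$. For the second we may take $s\geq0$, since $g$ is even. As $s<\min\{1,\beta\}$, the left side equals
\[
1-s-(1-\beta+s)_+-(1-\beta-s)_+ .
\]
This is $1-s$, $\beta-2s$ or $2\beta-1-s$, according as neither bracket, only the first, or both are positive. Each of these numbers is at least $\eta$.
\end{proof}

The second lemma is a standard fact about diagonally dominant band matrices (compare \cite{Var,SS}). We include its proof.

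\begin{lemma}\label{lem:dominant}
Let $Q=[Q_{n,j}]_{n,j\in\Z}$ be tridiagonal with entries in $[0,1]$, and suppose that $Q_{n,n}-Q_{n,n-1}-Q_{n,n+1}\geq\eta>0$ for all $n$. Then $\|Qc\|\geq\frac12\eta^3\|c\|$ for all $c\in\ell^2(\Z)$.
\end{lemma}

\begin{proof}
Write $Q=D(I+R)$, where $D$ is the diagonal part of $Q$. Then $\|D^{-1}\|\leq1/\eta$, and $R$ is a nonnegative tridiagonal matrix with row sums at most $1-\eta$. The row sums of $R^r$, and hence its entries, are at most $(1-\eta)^r$. Since $R^r$ has at most $2r+1$ nonzero diagonals, $\|R^r\|\leq(2r+1)(1-\eta)^r$. Thus $\sum_{r\geq0}(-R)^r$ converges to $(I+R)^{-1}$, and
\[
\|Q^{-1}\|\leq\frac1\eta\sum_{r\geq0}(2r+1)(1-\eta)^r=\frac{2-\eta}{\eta^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Let $f\in L^2(\R)$, and put
\[
f_x=(f(x+j\beta))_{j\in\Z},\qquad P_x=[g(x+j\beta-ka)]_{k,j\in\Z}.
\]
Then $\int_0^\beta\|f_x\|^2\,dx=\|f\|_2^2$. The function $x\mapsto(P_xf_x)_k$ is the $\beta$-periodization of $f\,T_{ka}g$. Applying Parseval's identity to it and summing over $k$ gives
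\begin{equation}\label{eq:parseval}
\sum_{\ell,k\in\Z}|\ip{f}{M_{\ell b}T_{ka}g}|^2=\beta\int_0^\beta\|P_xf_x\|^2\,dx.
\end{equation}
The row sums of $P_x$ are at most $1+2b$ and its column sums are at most $1+2/a$. By Schur's test $\|P_x\|^2\leq(1+2b)(1+2/a)$, which gives the upper frame bound.

For the lower bound, fix $x$. For each $n\in\Z$ choose $k_n\in\Z$ so that $s_n=x+n\beta-k_na$ satisfies $|s_n|\leq a/2$. The $k_n$ are distinct because $\beta>a$. The rows $k_n$ of $P_x$ form the matrix
\[
Q=[g(s_n+(j-n)\beta)]_{n,j\in\Z},
\]
which by Lemma~\ref{lem:hat} satisfies the hypotheses of Lemma~\ref{lem:dominant}. Hence $\|P_xc\|\geq\|Qc\|\geq\frac12\eta^3\|c\|$ for all $c\in\ell^2(\Z)$, and \eqref{eq:parseval} is at least $\frac14\beta\eta^6\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $(a,b)\in\Gamma_3\cup\Lambda$ satisfies $a<1$ and $b\leq\frac{2}{1+a}$. For $\Lambda_3$ this is because $\frac6{2+5a}\leq\frac2{1+a}$ when $a\geq\frac12$, and for the other sets it is part of the definition. Therefore $ab\leq\frac{2a}{1+a}<1$ and $b\leq\frac4{2+2a}<\frac4{2+a}$. So $(a,b)\in\Omega$, and Theorem~\ref{thm:omega} applies.
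\end{proof}

\begin{rem}
The conditions $a<2$ and $ab<1$ are well known to be necessary for $\cG(B_2,a,b)$ to be a frame (see \cite{Chr,LN}). If $b\leq\frac32$, then $ab<1$ implies $b(2+a)<4$. Thus for $b\leq\frac32$ these two conditions characterize the frame set.

The third condition is sharp at infinitely many points. By \cite[Theorem 7]{LN}, the frame property fails if $b>\frac32$, $ab=p/q<1$ in lowest terms, and $b$ is within $\frac1{2q}$ of an integer. This excludes the points $(a,b)=(\frac2{4q-1},2-\frac1{2q})$, $q\geq2$, all of which lie on the curve $b=\frac4{2+a}$.
\end{rem}

\section{Compactly supported dual windows on $\Gamma_3\cup\Lambda$}\label{sec3}

We now reprove the additional information on dual windows given in \cite{AFKO}.

\begin{thm}\label{thm:dual}
Let $m\geq3$ and $(a,b)\in\Lambda_m$, or let $m=3$ and $(a,b)\in\Gamma_3$. Then $\cG(B_2,a,b)$ has exactly one dual window supported in $[-\frac{2m-1}2a,\frac{2m-1}2a]$, and this window is bounded.
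\end{thm}

Throughout this section $a$, $b$ and $m$ are as in the theorem. Put
\[
\delta=1-\beta,\qquad\gamma=2\beta-1=1-2\delta,\qquad d=\beta-a.
\]
From $1<b\leq\frac2{1+a}$ we get $a\leq\gamma<\beta$ and $0<\delta\leq d$. We also have $a\notin(\frac29,\frac27]$ and
\begin{equation}\label{eq:m}
(m-1)\beta<1+\tfrac{2m-3}2a,\qquad m\beta\geq1+\tfrac{2m-1}2a.
\end{equation}
On $\Gamma_3$ the last inequality holds because $\frac2{1+a}\leq\frac6{2+5a}$ for $a\leq\frac12$. As in \cite{AKO,AFKO}, the theorem reduces to the following statement.

\begin{prop}\label{prop:G}
The matrix $G_m(x)=[g(x+ka-\ell\beta)]_{|\ell|,|k|\leq m-1}$ is invertible for $|x|\leq a/2$.
\end{prop}

We first show that three consecutive entries of a null vector vanish. The remaining equations will then be triangular.

\begin{lemma}\label{lem:local}
Let $0\leq x\leq\min\{a/2,d\}$ and $t_k=x+ka$. Suppose that a finite real combination $f=\sum_\ell c_\ell\,g(\cdot-\ell\beta)$ vanishes at $t_{-1},t_0,t_1$, and also at $t_2$ in case $t_1>\gamma$. Then $c_{-1}=c_0=c_1=0$.
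\end{lemma}

\begin{proof}
Define
\[
\psi_\pm=g(\cdot-\beta)\pm g(\cdot+\beta),\qquad\kappa_\pm=\psi_\pm(x)/g(x),\qquad\varphi_\pm=\psi_\pm-\kappa_\pm g,
\]
so that $\varphi_\pm(x)=0$, and write $c_{\pm1}=p\pm q$. We have $t_1\leq\beta$, and $t_{-1},\dots,t_2$ lie in $[-\gamma,\beta+\gamma]$. On this interval only the terms $-1\leq\ell\leq2$ of $f$ contribute, so
\[
f(t)=(c_0+p\kappa_++q\kappa_-)g(t)+p\varphi_+(t)+q\varphi_-(t)+c_2(t-\gamma)_+ .
\]
The first coefficient is zero because $f(x)=0$. It therefore suffices to prove $p=q=0$.

To eliminate $c_2$, put $\varepsilon=(t_1-\gamma)_+\leq a/2$ and
\[
Lu=u(t_1)-\frac{\varepsilon}{a}\big(u(t_2)-u(t_1)\big).
\]
The functional $L$ annihilates both $f$ and $(\cdot-\gamma)_+$. Hence
\[
p\,\varphi_+(t_{-1})+q\,\varphi_-(t_{-1})=0,\qquad p\,L\varphi_++q\,L\varphi_-=0.
\]
This system has only the zero solution once we show that
\begin{equation}\label{eq:signs}
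\varphi_+(t_{-1})\geq0,\qquad\varphi_-(t_{-1})<0,\qquad L\varphi_-\geq0,\qquad L\varphi_+>0.
\end{equation}

On $[0,\beta]$ the functions $\psi_\pm(t)=\delta+t\pm(\delta-t)_+$ are nondecreasing, and they are positive for $t>0$. So $\kappa_\pm\geq0$ and $\varphi_\pm\geq0$ on $[x,\beta]$, an interval containing $a-x$ and $t_1$. Since $\varphi_+$ is even and $\psi_-$ is odd, we get $\varphi_+(t_{-1})=\varphi_+(a-x)\geq0$ and $\varphi_-(t_{-1})\leq-\psi_-(a-x)<0$.

On $[0,2\beta]$ the function $\varphi_-(t)=1-|t-\beta|-(\delta-t)_+-\kappa_-(1-t)_+$ is concave. As $\varphi_-(t_0)=0$, this gives $\varphi_-(t_2)-\varphi_-(t_1)\leq\varphi_-(t_1)$, and so $L\varphi_-\geq0$.

Finally, for $t\geq0$ we have $\varphi_+(t)\leq2\delta+(t-\delta)_+-\kappa_+(1-t)$, with equality on $[0,\beta]$. Put $w_k=\min\{a,(t_k-\delta)_+\}$. Then $\varphi_+(t_1)=\kappa_+a+w_1$ and $\varphi_+(t_2)-\varphi_+(t_1)\leq\kappa_+a+w_2$. Therefore
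\[
L\varphi_+\geq\frac{\kappa_+a}2-E,\qquad\text{where}\quad E=\frac\varepsilon a\,w_2-w_1\quad\text{and}\quad\kappa_+\geq\frac{1-\gamma}{1-x}>0.
\]
We need $E<\kappa_+a/2$. This is clear if $\varepsilon=0$, so let $\varepsilon=t_1-\gamma>0$.
\begin{enumerate}[(I)]
\item Suppose $a>\frac27$. From $w_2\leq a$ and $w_1\geq\varepsilon-(\delta-\gamma)_+$ we get $E\leq(\delta-\gamma)_+=\frac12(1-3\gamma)_+$. If $\gamma\geq\frac13$, then $E\leq0$. Otherwise $\frac27<\gamma<\frac13$, so $\kappa_+>\frac23$ and $E<\frac1{14}<\frac2{21}<\kappa_+a/2$.
\item Suppose $a\leq\frac29$. Then $t_1\leq\frac13$, so $\delta=\frac12(1-t_1+\varepsilon)\geq t_1+\frac\varepsilon2$ and $w_2\leq a-\frac\varepsilon2$. Thus $E\leq\varepsilon-\frac{\varepsilon^2}{2a}\leq\frac38a$. On the other hand, $\gamma<x+a$ gives $\kappa_+>1-\frac a{1-x}\geq\frac34$.
\end{enumerate}
This proves \eqref{eq:signs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
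Replacing $x$ by $-x$ reverses the order of the rows and columns, so let $0\leq x\leq a/2$. Suppose that a real combination $f=\sum_{|\ell|\leq m-1}c_\ell\,g(\cdot-\ell\beta)$ vanishes at $t_k=x+ka$ for all $|k|\leq m-1$. We must show that every $c_\ell$ is zero.

Put $s_k=t_k-k\beta=x-kd$. By \eqref{eq:m}, $|s_k|<1$ for $|k|\leq m-1$, and $s_{m-1}\leq-\delta$. Let $j=\lfloor x/d\rfloor$. Then $0\leq s_j\leq\min\{a/2,d\}$ and $0\leq j\leq m-2$. Moreover, if $s_j+a>\gamma$, then $s_{j+1}>-\delta$, and so $j+2\leq m-1$. Hence Lemma~\ref{lem:local} applies to $f(\cdot+j\beta)$ with $s_j$ in place of $x$, and gives $c_{j-1}=c_j=c_{j+1}=0$.

For $j+2\leq k\leq m-1$ we have $s_k\leq-\delta$ and $t_k\geq j\beta$. So only the terms $j-1\leq\ell\leq k$ contribute to $f(t_k)$, and $c_k$ has the coefficient $g(s_k)>0$. Thus $c_{j+2},\dots,c_{m-1}$ vanish in turn. For $1-m\leq k\leq j-2$ we have $s_k\geq\delta$ and $t_k\leq j\beta$. Now only the terms $k\leq\ell\leq j+1$ contribute, and $c_{j-2},\dots,c_{1-m}$ vanish in the same way.
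\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We use the standard duality criterion \cite{Jan,RS,Chr}: if $g$ is real and $\cG(g,a,b)$, $\cG(h,a,b)$ are Bessel systems, then $h$ is a dual window if and only if, for almost every $|x|\leq a/2$,
\[
\sum_{k\in\Z}g(x+ka-\ell\beta)\,h(x+ka)=\begin{cases}b,&\ell=0,\\0,&\ell\in\Z\setminus\{0\}.\end{cases}
\]
If $h$ has the prescribed support, only the terms $|k|\leq m-1$ occur, and the equations with $|\ell|\geq m$ read $0=0$ by \eqref{eq:m}. The other equations form a square system with matrix $G_m(x)$. By Proposition~\ref{prop:G} they have exactly one solution $h$, up to null sets. This solution is bounded because $G_m^{-1}$ is continuous on $[-\frac a2,\frac a2]$. A bounded function of compact support generates a Bessel system, by \eqref{eq:parseval} and Schur's test as before. So $h$ is a dual window.
\end{proof}

\begin{rem}
The gap in $\Gamma_3$ reflects a real limitation of the matrix $G_3$. At $(a,b)=(\frac14,\frac85)$, which lies on the curve $b=\frac2{1+a}$, we have
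\[
8G_3(0)=\begin{pmatrix}2&0&0&0&0\\7&5&3&1&0\\4&6&8&6&4\\0&1&3&5&7\\0&0&0&0&2\end{pmatrix},\qquad
8G_3(-\tfrac18)=\begin{pmatrix}3&1&0&0&0\\8&6&4&2&0\\3&5&7&7&5\\0&0&2&4&6\\0&0&0&0&1\end{pmatrix}.
\]
The determinants are $192$ and $-4$, so $G_3(x)$ is singular for some $x\in(-\frac18,0)$. The positivity suggested by the numerical experiments in \cite[Remark 1]{AFKO} therefore does not hold throughout the gap. The proof in Section~\ref{sec2} is unaffected, and the whole gap lies in $\Omega$.
\end{rem}

\end{document}
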